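\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator*{\osc}{osc}

\title{A maximum principle for splitting-type problems
with mixed linear-superlinear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent0em
\parskip1.2ex
\maketitle

\begin{abstract}
We study generalized minimizers $u$ of the planar problem
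\[
J[w]=\int_\Omega\big[f_1(\partial_1w)+f_2(\partial_2w)\big]\dx\to\min ,
\]
where the convex densities $f_1$ and $f_2$ grow linearly and superlinearly,
respectively. Bildhauer and Fuchs \cite{BF} proved higher integrability of
$\partial_2u$ under conditions on $f_1''$ and $f_2''$. We give a short proof of
their theorem, based on one energy estimate and the weak maximum principle. It
needs no condition on the second derivatives, and it shows that $\partial_2u$ is
locally bounded for every generalized
minimizer.\footnote{AMS-Classification: 49N60, 49J45, 35B50}
\end{abstract}

\section{Introduction}\label{intro}

Energies which split into a sum of functions of the single partial derivatives are
basic examples of non-uniform ellipticity. If all summands have superlinear power
growth, the Lipschitz continuity of bounded minimizers is known in wide ranges of
exponents, see \cite{BB} and \cite{BBL}. Linear growth is more delicate, since
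minimizing sequences are in general compact only in a weak sense in ${\rm BV}$. We
refer to \cite{Bi}, \cite{BS}, \cite{BGS} for the regularity theory and to
\cite{Gm} for an autonomous problem with a discontinuous minimizer. Bildhauer and
Fuchs treated splitting energies of linear growth in \cite{BF0}, and the mixed
linear-superlinear case in \cite{BF}. This note concerns the main regularity
theorem of the latter paper.

We first fix the setting. Let $\Omega\subset\R^2$ be a bounded Lipschitz domain,
let $u_0\in W^{1,\infty}(\Omega)$, and let $f(\xi)=f_1(\xi_1)+f_2(\xi_2)$ with
convex functions $f_1,f_2\in C^1(\R)$ such that
\begin{gather}
a_1|t|-a_2\le f_1(t)\le a_3|t|+a_4 ,\label{lin}\\
\lim_{|t|\to\infty}\frac{f_2(t)}{|t|}=\infty ,\qquad
|f_2'(t)|\le a_5\big(1+|f_2(t)|\big) ,\label{super}
\end{gather}
with positive constants $a_i$. Adding constants we arrange $f_1,f_2\ge1$. Then, for
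some $c_0>0$,
\begin{equation}\label{basic}
|f_1'|\le a_3 ,\qquad |\xi|+|Df(\xi)|\le c_0f(\xi) .
\end{equation}
The variational problem reads
\[
J[w]:=\int_\Omega f(\nabla w)\dx\to\min\quad\mbox{in}\quad
\cC:=u_0+W^{1,1}_0(\Omega) ,
\]
and, as in \cite{BF}, its generalized minimizers are the elements of
\[
\cM:=\big\{u\in{\rm BV}(\Omega):\ u\mbox{ is the $L^1$-limit of a
$J$-minimizing sequence from }\cC\big\} .
\]
This set is not empty by \eqref{basic} and ${\rm BV}$-compactness.

In Theorem 4.3 of \cite{BF} (we use the numbering of the arXiv version), $f_1$
satisfies \eqref{lin}, $f_2$ grows like $|t|^p$ for some $p>1$, and
\begin{gather*}
c_1(1+|t|)^{-\mu}\le f_1''(t)\le\bar c_1(1+|t|)^{\gamma} ,\\
c_2(1+|t|)^{p-2}\le f_2''(t)\le\bar c_2(1+|t|)^{p-2} ,
\end{gather*}
where $\mu>1$ and $\gamma\ge0$. The theorem provides some $u\in\cM$ such that
\begin{enumerate}
\item[$i)$] $\partial_2u\in L^\chi_\loc(\Omega)$ for all finite $\chi$, if
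$\gamma=0$;
\item[$ii)$] $\partial_2u\in L^\chi_\loc(\Omega)$ for some $\chi>p+1$, if
$\gamma<p/(p+1)$.
\end{enumerate}
Its proof, the only one we know of, starts from a global regularization which is
shown to be minimizing by convex duality. A scale of weighted Caccioppoli
inequalities, including negative exponents, is then combined with an interpolation
inequality, and the exponents are balanced against $p$ and $\gamma$.

We show that \eqref{lin} and \eqref{super} alone give
$\partial_2u\in L^\infty_\loc(\Omega)$ for all $u\in\cM$. The reason is the
following. A smooth solution $v$ of the Euler equation satisfies
$\partial_{11}v+a\,\partial_{22}v=0$ with some $a>0$. The difference
$v(x_1,s)-v(x_1,t)$ therefore solves an elliptic equation in $(x_1,s,t)$ without
mixed derivatives. The polynomial $s-t+st$ solves the same equation, whatever $a$
is, and serves as a barrier. Thus $\partial_2v$ is bounded between two vertical
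segments as soon as it is bounded on them. Two such segments are found by a single
energy estimate.

The tools have a long history. Doubling a variable to obtain gradient bounds goes
back to Kruzhkov \cite{Kr}; see also \cite{Br}, \cite{IL}, \cite{AC}, and \cite{TT}
for anisotropic equations. Our energy estimate is a logarithmic one in the manner
of Moser \cite{Mo}, and upper bounds for $D^2f$ are avoided by an additional
integration by parts, compare \cite{FF}. Combining a maximum principle with the
choice of good curves is Lebesgue's classical device, used for planar splitting
equations in \cite{LR}. For such equations Katgi \cite{Ka} recently found a
different maximum principle, also independent of the lower ellipticity bound, which
controls the increments of a gradient already known to be bounded.

In Section \ref{approx} we replace a minimizing sequence on a disc by smooth
solutions. This step uses neither duality nor Ekeland's principle, which is the
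usual way to reach all generalized minimizers (see \cite{BS}). Section \ref{main}
completes the proof. Apart from elementary real analysis, the only result we quote
is the classical solvability of the Dirichlet problem on a ball with smooth data.
Section \ref{var} contains two supplements which are not needed for the main
theorem: a Lipschitz bound for $\mu\le2$, and a version in higher dimensions. The
results of \cite{BF} on relaxation, duality and uniqueness are neither used nor
reproved.

\section{Local approximation procedure}\label{approx}

In this section the dimension $n\ge2$ is arbitrary, and we only use that $f$ is
positive, convex and of class $C^1$ with $|Df|\le c_0f$. We fix $u\in\cM$ and a
ball $B\Subset\Omega$, and $\rho_\eps$ denotes a standard mollifier.

\begin{lemma}\label{smooth}
The function $u$ is the $L^1$-limit of a minimizing sequence $\{w_m\}\subset\cC$
whose members are smooth in a neighbourhood of $\overline B$.
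\end{lemma}

\emph{Proof.} It suffices to approximate a given $w\in\cC$ with $J[w]<\infty$ in
$L^1$ and in energy. The truncations of $w$ at the levels $\pm N$,
$N\ge\|u_0\|_\infty$, belong to $\cC$ and converge in this sense as $N\to\infty$.
So let $w$ be bounded. Take $\psi\in C_0^\infty(\Omega)$ with $0\le\psi\le1$ and
$\psi=1$ near $\overline B$, and put $w^\eps:=w+\psi(\rho_\eps*w-w)$. Then
$w^\eps\to w$ in $L^1$ and
\[
\nabla w^\eps=(1-\psi)\nabla w+\psi\,\rho_\eps*\nabla w+(\rho_\eps*w-w)\nabla\psi
\to\nabla w\quad\mbox{a.e.}
\]
The last summand is bounded uniformly in $\eps$, and $\log f$ is Lipschitz. Hence
convexity and Jensen's inequality give
\[
f(\nabla w^\eps)\le c(w,\psi)\big[f(\nabla w)+\rho_\eps*f(\nabla w)\big]
\quad\mbox{on }\spt\psi .
\]
The right-hand side converges in $L^1(\spt\psi)$, so $J[w^\eps]\to J[w]$ by
Vitali's theorem.\qed

We use the following form of the Hilbert--Haar theorem (see \cite{GT}, Section
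11.3, and Theorem 6.17 there for the interior smoothness).

\emph{For $w\in C^\infty(\overline B)$ there is a number $R=R(B,w)$ with this
property: if $F\in C^\infty(\R^n)$ and $D^2F$ is positive definite everywhere, then
\begin{equation}\label{HH}
\dv DF(\nabla v)=0\ \mbox{ in }B ,\qquad v=w\ \mbox{ on }\partial B
\end{equation}
has a solution $v\in C^\infty(B)\cap C^{0,1}(\overline B)$ with $|\nabla v|\le R$.}

Here $R$ is the constant in the bounded slope condition, which holds for smooth
data on a sphere. No uniformity of $R$ along $\{w_m\}$ is claimed or needed. We let
\[
f_\delta(\xi):=(\rho_\delta*f)(\xi)+\delta|\xi|^2 ,\qquad
\cE(\xi,\zeta):=f(\xi)-f(\zeta)-Df(\zeta)\cdot(\xi-\zeta)\ge0 .
\]

\begin{lemma}\label{replace}
Let $v_m$ solve \eqref{HH} with $w=w_m$ and $F=f_{\delta_m}$. If each $\delta_m>0$
is small enough, then $|Df_{\delta_m}(\nabla v_m)-Df(\nabla v_m)|\le1$ in $B$, and
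\begin{equation}\label{excess}
\sup_m\int_Bf(\nabla v_m)\dx<\infty ,\qquad
\lim_{m\to\infty}\int_B\cE(\nabla w_m,\nabla v_m)\dx=0 .
\end{equation}
\end{lemma}

\emph{Proof.} Fix $m$. We have $|\nabla v_m|\le R(B,w_m)$ for every choice of
$\delta_m$, and $Df_\delta\to Df$ locally uniformly as $\delta\to0$. This gives the
first claim. It also shows that
\[
\int_BDf(\nabla v_m)\cdot\nabla(w_m-v_m)\dx
=\int_B(Df-Df_{\delta_m})(\nabla v_m)\cdot\nabla(w_m-v_m)\dx
\]
has modulus at most $1/m$ for small $\delta_m$. Extended by $w_m$, the function
$v_m$ belongs to $\cC$. Therefore
\[
0\le\int_B\cE(\nabla w_m,\nabla v_m)\dx\le J[w_m]-J[v_m]+\frac1m
\le J[w_m]-\inf_{\cC}J+\frac1m ,
\]
and both parts of \eqref{excess} follow.\qed

\section{Higher integrability and boundedness}\label{main}

\begin{theorem}\label{theo}
Let $n=2$ and let the convex functions $f_1,f_2\in C^1(\R)$ satisfy \eqref{lin} and
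\eqref{super}. Then
\[
\partial_2u\in L^\infty_\loc(\Omega)\quad\mbox{for every }u\in\cM .
\]
\end{theorem}

\begin{remark}
A convex function $f_2$ of $p$-growth satisfies $|f_2'(t)|\le c(1+|t|)^{p-1}$, hence
\eqref{super}. So Theorem \ref{theo} contains both parts of Theorem 4.3 of
\cite{BF}, with no restriction on $\gamma$. It also contains Theorem 4.2 of
\cite{BF}: there $f_2$ is superlinear and $f_2''$ is bounded, which implies
$|f_2'|^2\le c\,(f_2-\inf f_2)$.
\end{remark}

\emph{Proof of Theorem \ref{theo}.} The claim is local, and the rescaling
$w\mapsto r^{-1}w(x_0+r\,\cdot)$ does not change the density $f$. We may thus
assume $B:=B_4\Subset\Omega$, where $B_r$ is the disc of radius $r$ around $0$, and
it suffices to bound $\partial_2u$ on $Q:=(-1,1)^2$.

\emph{Step 1. Regularization.} Take $w_m$, $v_m$, $\delta_m$ from Section
\ref{approx}, and write $v=v_m$ and
$\sigma=(\sigma_1,\sigma_2)=Df_{\delta_m}(\nabla v)$. The constants $c$, $K$,
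$\Lambda$ below do not depend on $m$. Mollification preserves the splitting
structure, so $f_{\delta_m}(\xi)=g_1(\xi_1)+g_2(\xi_2)$ with $g_i''>0$. The equation
$\dv\sigma=0$ reads
\begin{equation}\label{eq}
\partial_{11}v+a\,\partial_{22}v=0 ,\qquad
a:=\frac{g_2''(\partial_2v)}{g_1''(\partial_1v)}>0 ,
\end{equation}
and we have
\begin{equation}\label{sign}
\partial_2\sigma_1\,\partial_1\sigma_2
=g_1''(\partial_1v)\,g_2''(\partial_2v)\,|\partial_{12}v|^2\ge0 .
\end{equation}
Lemma \ref{replace} and \eqref{basic} give
\begin{equation}\label{bounds}
|\sigma_1|\le c ,\qquad\int_B\big(|\sigma_2|+|\nabla v|\big)\dx\le c .
\end{equation}
For $3<r<4$ the maximum principle for \eqref{eq} yields
$\osc_{B_3}v\le\osc_{\partial B_r}v\le\int_{\partial B_r}|\nabla v|$. Integrating in
$r$ we get
\begin{equation}\label{osc}
\osc_{B_3}v\le c .
\end{equation}

\emph{Step 2. Caccioppoli-type inequality.}

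\begin{proposition}\label{segments}
There are $\alpha\in(-2,-1)$ and $\beta\in(1,2)$, depending on $m$, such that
$|\partial_2v|\le c$ on $\{\alpha,\beta\}\times[-2,2]$.
\end{proposition}

\emph{Proof of Proposition \ref{segments}.} Let $h:=\arsinh\sigma_2$ and
$G(t):=\int_0^t\arctan s\,{\rm d}s$. Then $|G'|\le2$, $|G(t)|\le2|t|$, and
\[
G''(\sigma_2)|\partial_2\sigma_2|^2=|\partial_2h|^2 ,\qquad
G''(\sigma_2)|\partial_2\sigma_2|\le|\partial_2h| .
\]
Fix $\eta\in C_0^\infty(B)$ with $\eta\ge0$ and $\eta=1$ on $B_3$. We use
\eqref{sign}, test the equation $\dv\partial_2\sigma=0$ with $\eta^2G'(\sigma_2)$,
integrate by parts in $x_2$, and apply \eqref{bounds}:
\begin{align*}
\int_B\eta^2|\partial_2h|^2\dx
&\le\int_B\eta^2G''(\sigma_2)\,\partial_2\sigma\cdot\nabla\sigma_2\dx\\
&=-\int_BG'(\sigma_2)\big[\partial_2\sigma_1\,\partial_1(\eta^2)
  +\partial_2\sigma_2\,\partial_2(\eta^2)\big]\dx\\
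&=\int_B\sigma_1\,\partial_2\big[G'(\sigma_2)\,\partial_1(\eta^2)\big]\dx
  +\int_BG(\sigma_2)\,\partial_{22}(\eta^2)\dx\\
&\le c\int_B\eta\,|\partial_2h|\dx+c .
\end{align*}
Hence $\int_{B_3}|\partial_2h|^2\dx\le c$. Since $|h|\le|\sigma_2|$ and
$[-2,2]^2\subset B_3$, it follows that
\[
\int_{-2}^2\ \max_{|x_2|\le2}|h(x_1,x_2)|\dx_1
\le\int_{B_3}\big(|h|+|\partial_2h|\big)\dx\le c .
\]
So we can choose $\alpha$ and $\beta$ such that $|h|\le c$ on the two segments.
There $|f_2'(\partial_2v)|\le|\sigma_2|+1\le c$. This bounds $\partial_2v$, because
$|f_2'(t)|\to\infty$ as $|t|\to\infty$.\qed

\emph{Step 3. Maximum principle.}

\begin{proposition}\label{maxp}
Let $P=[\alpha,\beta]\times[-1,1]$ and let $v\in C^2(P)$ solve
$\partial_{11}v+a\,\partial_{22}v=0$ with an arbitrary function $a\ge0$. Suppose
that $\osc_Pv\le K$ and that $|\partial_2v|\le K$ on the two vertical sides of $P$.
Then
\[
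|\partial_2v(x_1,0)|\le2K\quad\mbox{for all }x_1\in[\alpha,\beta] .
\]
\end{proposition}

\emph{Proof of Proposition \ref{maxp}.} On the triangle
$T:=\{(s,t):-1\le t\le s\le1\}$ consider
\[
\omega(s,t):=s-t+st=1-(1-s)(1+t) .
\]
We have $\omega\ge s^2\ge0$ on $T$, and $\omega=1$ if $s=1$ or $t=-1$. On the prism
$[\alpha,\beta]\times T$ define
\[
\Phi(x_1,s,t):=v(x_1,s)-v(x_1,t)-K(s-t)-K\omega(s,t) .
\]
Then $\Phi\le0$ on the boundary of the prism. For $s=t$ this is clear, for $s=1$ or
$t=-1$ it follows from $\osc_Pv\le K$, and for $x_1\in\{\alpha,\beta\}$ from
$|\partial_2v|\le K$. As $\omega$ is affine in each of its variables,
\[
L\Phi=0 ,\qquad
L:=\partial_{11}+a(x_1,s)\,\partial_{ss}+a(x_1,t)\,\partial_{tt} .
\]
For $\eps>0$ we get $L(\Phi+\eps x_1^2)>0$, so $\Phi+\eps x_1^2$ has no interior
maximum. Letting $\eps\to0$ we find $\Phi\le0$ on the whole prism. For $t=0$ this
says $v(x_1,s)-v(x_1,0)\le2Ks$, $0\le s\le1$. Thus $\partial_2v(x_1,0)\le2K$, and
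the same argument applies to $-v$.\qed

\emph{Step 4. Conclusion.} Let $K$ be the larger of the constants in \eqref{osc}
and Proposition \ref{segments}. Proposition \ref{maxp}, applied on the translated
rectangles $[\alpha,\beta]\times[x_2-1,x_2+1]$ with $|x_2|\le1$, gives
\begin{equation}\label{sup}
|\partial_2v_m|\le2K\quad\mbox{on }\overline Q .
\end{equation}
For $|\zeta_2|\le2K$, the convexity of $f_1$ and the superlinear growth of $f_2$
imply
\[
\cE(\xi,\zeta)\ge f_2(\xi_2)-f_2(\zeta_2)-f_2'(\zeta_2)(\xi_2-\zeta_2)
\ge|\xi_2|-\Lambda
\]
with a constant $\Lambda=\Lambda(K,f_2)$. So
$|\partial_2w_m|\le\Lambda+\cE(\nabla w_m,\nabla v_m)$ on $Q$. By \eqref{excess},
every $\varphi\in C_0^\infty(Q)$ satisfies
\begin{equation}\label{limit}
\Big|\int_Qu\,\partial_2\varphi\dx\Big|
=\lim_{m\to\infty}\Big|\int_Q\varphi\,\partial_2w_m\dx\Big|
\le\Lambda\int_Q|\varphi|\dx .
\end{equation}
This means $\partial_2u\in L^\infty(Q)$, and Theorem \ref{theo} is proved.\qed

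\section{Two supplements}\label{var}

If $f\in C^2$, then $D^2f_\delta\to D^2f$ locally uniformly. In Lemma \ref{replace}
we may then also require $D^2f_{\delta_m}(\nabla v_m)$ to be as close to
$D^2f(\nabla v_m)$ as we wish, with a tolerance depending on $R(B,w_m)$. We use
this in both subsections.

\subsection{Lipschitz continuity in the case $\mu\le2$}

The next result sharpens Theorem 4.4 of \cite{BF}, which gives
$\partial_1u\in L^\kappa_\loc$ for all finite $\kappa$ and some $u\in\cM$ if $\mu<2$
and $\gamma=0$.\footnote{The statement in \cite{BF} has ``$2<\mu$'' and omits
``loc''. We refer to the assertion established by its proof.} The logarithmic
barrier below is of the kind familiar from \cite{Kr} and \cite{AC}.

\begin{theorem}\label{lip}
In addition to the hypotheses of Theorem \ref{theo}, let $f\in C^2$ and
$f_1''(t)\ge c_1(1+|t|)^{-2}$ with $c_1>0$. Then every $u\in\cM$ is locally
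Lipschitz.
\end{theorem}

\emph{Proof of Theorem \ref{lip}.} By \eqref{eq}, \eqref{osc} and \eqref{sup} we
have on $\overline Q$
\[
\partial_{22}v=-b\,\partial_{11}v ,\qquad b\ge\lambda(1+|\partial_1v|)^{-2} ,\qquad
\osc_Qv\le K ,
\]
with $\lambda>0$ independent of $m$. Let $N:=9K/\lambda$, $A:=N(1+2K)e^{NK}$ and
$\phi(r):=N^{-1}\log(1+Ar)$, so that $\phi'=(A/N)e^{-N\phi}$ and
$\phi''=-N(\phi')^2$. The function
\[
\Psi(s,t,y):=v(s,y)-v(t,y)-\phi(s-t)-K\omega(s,t)-Ky^2
\]
is nonpositive on the boundary of $T\times[-1,1]$. Suppose it has a positive
maximum at $(s,t,y)$. There $\phi<K$, hence $\phi'\ge1+2K$, and $\partial_s\Psi=0$
gives $1+|\partial_1v(s,y)|\le2\phi'$. From $\partial_{ss}\Psi\le0$ and
$\partial_{tt}\Psi\le0$ we get $\partial_{11}v(s,y)\le-N(\phi')^2$ and
$\partial_{11}v(t,y)>0$. The equation now yields
$\partial_{22}v(s,y)\ge\lambda N/4$ and $\partial_{22}v(t,y)<0$. So
$\partial_{yy}\Psi>\lambda N/4-2K>0$, which is impossible.

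Thus $\Psi\le0$. Taking $t=y=0$ and treating $-v$ in the same way, we obtain
$|\partial_1v(0)|\le K+A/N$. Applied to $2v(x_0+\cdot/2)$, $x_0\in\frac12Q$, with
$2K$ in place of $K$, this gives a uniform bound $|\partial_1v_m|\le K'$ on
$\frac12Q$. Finally, for $|\zeta_1|\le K'$,
\[
\cE(\xi,\zeta)\ge\big(|\xi_1|-K'-1\big)\min_{|t|\le K'+1}f_1''(t) ,
\]
and $\partial_1u\in L^\infty(\frac12Q)$ follows as in \eqref{limit}.\qed

\subsection{Higher integrability in arbitrary dimension}

The theorems of \cite{BF} are written for $n=2$, with the comment that they extend
to $n>2$. Proposition \ref{maxp} is a planar statement. In higher dimensions we
combine the integration by parts of Step 2 with the interpolation argument of
\cite{BF0}, \cite{BF}. This does not give boundedness, but it does give $i)$, and
hence $ii)$, for every $\gamma$. We write $\xi=(\xi_1,\xi')$ and
$\nabla'=(\partial_2,\dots,\partial_n)$.

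\begin{theorem}\label{dim}
Let $\Omega\subset\R^n$ and let $f(\xi)=f_1(\xi_1)+f_2(\xi')$ be convex and of class
$C^2$. Assume \eqref{lin} and, with $p>1$ and $b_i,\lambda>0$,
\[
b_1|\xi'|^p-b_2\le f_2(\xi')\le b_3|\xi'|^p+b_4 ,\qquad
D^2f_2(\xi')\ge\lambda(1+|\xi'|)^{p-2}\,{\rm Id} .
\]
Then there is $u\in\cM$ with $\nabla'u\in L^\chi_\loc(\Omega)$ for all finite
$\chi$.
\end{theorem}

\emph{Proof of Theorem \ref{dim}.} On $\cC$, the functional $J[w]$ differs from
$\int_\Omega\cE(\nabla w,0)\dx$ by a constant. Hence truncation at $\pm M$,
$M:=\|u_0\|_\infty$, does not increase $J$. Let $u\in\cM$ be the limit of a
minimizing sequence bounded by $M$, and fix a ball $B\Subset\Omega$. The
construction in Lemma \ref{smooth} preserves this bound, and the maximum principle
gives $|v_m|\le M$. With $v=v_m$, $\sigma=Df_{\delta_m}(\nabla v)$,
$H:=D^2f_{\delta_m}(\nabla v)$ and $\Gamma:=(1+|\nabla'v|^2)^{1/2}$ we have
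\[
|\sigma|\le c\,\Gamma^{p-1} ,\qquad
\Gamma^{p-2}|\xi'|^2\le c\,H(\xi,\xi)\quad(\xi\in\R^n) .
\]
Let $k:=\chi-p-2\ge0$, let $\eta\in C_0^\infty(B)$ with $0\le\eta\le1$, and put
\[
X:=\int_B\eta^\chi\Gamma^{\chi-4}|\nabla'\nabla'v|^2\dx ,\quad
Y:=\int_B(\eta\Gamma)^{\chi-2}\dx ,\quad Z:=\int_B(\eta\Gamma)^\chi\dx .
\]
We test $\dv\partial_j\sigma=0$ with $\eta^\chi\Gamma^k\partial_jv$, sum over
$j\ge2$, and integrate by parts in the term containing $\nabla\eta$:
\[
\int_B\eta^\chi\Gamma^k\Big[\sum_{j\ge2}H(\nabla\partial_jv,\nabla\partial_jv)
+kH(\nabla\Gamma,\nabla\Gamma)\Big]\dx
=\sum_{j\ge2}\int_B\sigma\cdot\partial_j
\big[\Gamma^k\partial_jv\,\nabla(\eta^\chi)\big]\dx .
\]
By the Cauchy--Schwarz inequality $X\le c\sqrt{XY}+cY$, so $X\le cY$. Since
$|v|\le M$, we also have
\[
Z\le Y-\sum_{j\ge2}\int_Bv\,\partial_j
\big[\eta^\chi\Gamma^{\chi-2}\partial_jv\big]\dx
\le Y+c\sqrt{XZ}+c\sqrt{YZ} .
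\]
Therefore $Z\le cY\le cZ^{1-2/\chi}$, and $Z$ is bounded independently of $m$. The
convexity and $p$-growth of $f_2$ imply
$|\xi'|\le c(1+|\zeta'|)+\cE(\xi,\zeta)$. As in \eqref{limit} we conclude that
$|\int_Bu\,\nabla'\varphi\dx|\le c\|\varphi\|_{L^{\chi/(\chi-1)}}$ for all test
functions $\varphi$ supported in $\{\eta=1\}$.\qed

\end{document}
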